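\documentclass[reqno]{amsart}
\usepackage{amssymb,amscd,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\hI}{\widehat{I}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\hJ}{\widehat{J}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\hf}{\widehat{f}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Natural extensions of interval maps]{Natural extensions of interval maps:
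virtual sphere homeomorphisms beyond the unimodal case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a continuous surjection of the interval which is topologically mixing, or whose inverse limit has no cut point. We show that the natural extension of $f$ is semi-conjugate to a sphere homeomorphism with the same entropy, which may be taken either to preserve or to reverse orientation, and which varies continuously in families. All but countably many fibers of the semi-conjugacy have at most two points. If $f$ has $d$ turning points, then every fiber has at most $d+2$ points, apart from one exceptional fiber of zero entropy. This extends a theorem of Boyland, de Carvalho and Hall on unimodal maps. For tent maps of slope in $(\sqrt2,2)$ we also eliminate their exceptional fiber: the natural extension is an everywhere at most three-to-one extension of an orientation-reversing sphere homeomorphism. Along the way we determine the prime ends of the associated attractors for all mixing piecewise monotone maps.
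\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
A continuous surjection $f$ of $I=[0,1]$ has a canonical invertible model, its natural extension $\hf$, which shifts orbits in the inverse limit $\hI$. The price of invertibility is a complicated phase space: $\hI$ is often an indecomposable continuum, and may be the pseudo-arc \cite{MT,CO}. Barge and Martin \cite{BM} showed that $\hI$ can nevertheless be realized as an attractor of a planar homeomorphism.

Boyland, de Carvalho and Hall \cite{BCH} went much further for unimodal maps. They found that the gaps in the attractor can be closed up to leave a sphere, with so few identifications that $\hf$ is, in their phrase, \emph{virtually a sphere homeomorphism}. Their theorem concerns core unimodal maps of entropy greater than $\frac12\log2$ which satisfy certain regularity conditions. It gives a commutative diagram
\[
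\begin{CD}
\hI @>\hf>> \hI\\
@VgVV @VVgV\\
S^2 @>\chi>> S^2
\end{CD}
\]
in which $\chi$ is a homeomorphism varying continuously in families, and every fiber of the surjection $g$ has at most three points, apart from one exceptional fiber of zero entropy. In the tent family the exceptional fiber can be an arbitrarily large finite set, a countably infinite set, or a Cantor set. The proof goes through a classification of the prime ends of the attractor, case by case, by means of kneading theory.

We show here that neither unimodality nor regularity is needed. Such a diagram exists for every mixing interval map, and for every interval map whose inverse limit has no cut point, even if there are infinitely many turning points. We also show that, if $\chi$ is allowed to reverse orientation, the exceptional fiber shrinks to one point for all of the maps of \cite{BCH} except the full ones. The argument uses no kneading theory.

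\subsection{Background}

\subsubsection{Interval maps}
Throughout, $f\colon I\to I$ is a continuous surjection. It is \emph{piecewise monotone with $d$ turning points} if $d$ interior points cut $I$ into laps on which $f$ is alternately strictly increasing and strictly decreasing. Its \emph{critical values} are then the images of the turning points and of the endpoints $0$ and $1$. It is \emph{core unimodal} if it has one turning point $c$, with $f(c)=1$ and $f(1)=0$. \emph{Mixing} always means topologically mixing.

Our only standing hypothesis is the following.

\begin{defn}[Unsplit maps]\label{def:unsplit}
A backward orbit $(x_k)$, with $f(x_{k+1})=x_k$, is \emph{splitting} if for all large $k$ we have $0<x_k<1$, and $f$ maps the intervals $[0,x_{k+1}]$ and $[x_{k+1},1]$ onto the intervals $[0,x_k]$ and $[x_k,1]$ in some order. The map $f$ is \emph{unsplit} if it has no splitting backward orbit.
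\end{defn}

By Lemma~\ref{lem:unsplit}, $f$ is unsplit if it is mixing; if $\hI$ has no cut point, and in particular if $\hI$ is indecomposable; or if $f$ is core unimodal with entropy greater than $\frac12\log 2$.

\subsubsection{Earlier work}
Before \cite{BCH}, surface homeomorphisms were built from Markov interval and graph maps by de Carvalho \cite{dC} and by de Carvalho and Hall \cite{dCH}, and zero-entropy quotients of smooth surface diffeomorphisms were studied in \cite{dCP}. Farber \cite{Fa} treats a class of post-critically finite multimodal maps, starting from an orientation-reversing example of Thurston. The sphere homeomorphisms of the tent family are studied further in \cite{BCH2}. The orientation-reversing embedding of unimodal inverse limits is due to Bruin \cite{Bru}, and its prime ends were found for tent maps by Anu\v{s}i\'c and \v{C}in\v{c} \cite{AC}. I know of no earlier semi-conjugacy theorem of this kind for general multimodal maps, or for maps with infinitely many turning points.

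The overall plan is that of \cite{BCH}: embed $\hI$ in a sphere, put coordinates on the complement using a circle map, and collapse stable sets using Moore's theorem. Our circle map generalizes the unimodal \emph{outside map} of \cite{dCH}. Its definition by running maxima and minima is modeled on the upper and lower maps of a circle endomorphism \cite{Bo}, which were applied to prime ends in \cite{BCL}. Coding a lamination by a continuous function, and then applying Moore's theorem, is familiar from the theory of random surfaces \cite{LP}.

\subsection{Prime ends}
For each sign $\sigma\in\{+,-\}$, identified with $\pm1$, we construct a monotone circle map $B$ of degree $\sigma$, and embed $\hI$ as an attractor of a sphere homeomorphism of degree $\sigma$. The next statement combines Theorems~\ref{thm:circle} and~\ref{thm:kinds}. A prime end is \emph{trivial} if its impression is a point.

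\begin{thm*}
If $f$ is unsplit, then the action on the prime ends of the attractor is conjugate to the natural extension of $B$. If $f$ is mixing and piecewise monotone with $d$ turning points, then every non-trivial prime end has impression $\hI$ and is of the second or third kind. The non-trivial prime ends form a Cantor set if $\sigma=+$ and $B$ has irrational rotation number, and form at most $d$ periodic orbits otherwise.
\end{thm*}

\subsection{Semi-conjugacy to sphere homeomorphisms}
Our main result combines Theorems~\ref{thm:main}, \ref{thm:family} and~\ref{thm:dynamics}.

\begin{thm*}
Let $f$ be unsplit and let $\sigma\in\{+,-\}$. There are a homeomorphism $\chi\colon S^2\to S^2$ of degree $\sigma$, a fixed point $\infty$ of $\chi$, and a continuous surjection $g\colon\hI\to S^2$ with $g\circ\hf=\chi\circ g$, for which the following hold. Write $E=g^{-1}(\infty)$.
\begin{enumerate}[(a)]
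\item All but countably many fibers of $g$ have at most two points. If $f$ is piecewise monotone with $d$ turning points, then every fiber other than $E$ has at most $d+2$ points.
\item $\hf|_E$ is conjugate to the restriction of a circle homeomorphism to a closed invariant set. Any other fiber with more than one point has forward iterates whose diameters tend to zero, and backward iterates which approach $E$.
\item $g$ is a measure-theoretic isomorphism for every invariant probability measure which gives $E$ zero mass, and $\htop(\chi)=\htop(f)$.
\item In any continuous family of unsplit maps parameterized by a cube, $\chi$ and $g$ can be chosen to vary continuously.
\end{enumerate}
\end{thm*}

The case $d=1$, $\sigma=+$ gives the semi-conjugacy theorem of \cite{BCH} without its regularity conditions. With the other orientation we obtain more (Theorem~\ref{thm:exceptional} and Corollary~\ref{cor:three}).

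\begin{thm*}
Let $\sigma=-$.
\begin{enumerate}[(a)]
\item If $f$ is any of the unimodal maps of \cite{BCH} with $f(0)\ne0$, for instance a core tent map of slope in $(\sqrt2,2)$, then $E$ is a single point. Thus \emph{every} fiber of $g$ has at most three points.
\item If $f$ is mixing and piecewise monotone with $d$ turning points, then $E$ is countable. If in addition no critical value is fixed by $f^2$, then \emph{every} fiber of $g$ has at most $\max(3,2d)$ points.
\end{enumerate}
\end{thm*}

Some hypothesis on $f$ is necessary: for the identity map, part~(b) of the main theorem would embed the plane in an arc. We do not show that being unsplit is itself necessary. For transitive maps which are not mixing we obtain a wedge of two spheres (Remark~\ref{rmk:wedge}). We do not decide whether the full tent map admits a semi-conjugacy to the sphere with all fibers finite, and we do not discuss invariant foliations for $\chi$.

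\section{Preliminaries}

\subsection{Inverse limits}
Let $F$ be a continuous surjection of a compact metric space $X$. Its inverse limit is the space of \emph{threads}
\[
\widehat X=\{\bx=(x_k)_{k\in\Z}\,:\,F(x_{k+1})=x_k\text{ for all }k\},
\]
with the metric $\sum_k2^{-|k|}\dist(x_k,x'_k)$. We write $\pi_k(\bx)=x_k$. The natural extension is given by $\widehat F(\bx)_k=x_{k-1}$. Each entry of a thread determines all entries of smaller index, which has the following consequence.
\begin{enumerate}
\item[(P)] Given $\epsilon>0$, for every sufficiently large $k$ there is $\gamma>0$ such that threads whose $k$th entries are within $\gamma$ are themselves within $\epsilon$.
\end{enumerate}
A continuous surjection of compact metric spaces is \emph{monotone} if its fibers are connected. Preimages of connected sets are then connected. If $F$ is monotone then so is each $\pi_k$, whose fibers are inverse limits of continua.

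\subsection{Unsplit maps}
If $f$ is core unimodal, let $\alpha$ be the point of $(c,1]$ with $f(\alpha)=f(0)$.

\begin{lem}\label{lem:unsplit}
The map $f$ is unsplit in each of the following cases.
\begin{enumerate}[(a)]
\item $\hI$ has no cut point.
\item $f$ is mixing.
\item $f$ is core unimodal and $f(0)<\alpha$. This inequality holds whenever $\htop(f)>\frac12\log2$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $\bx$ is splitting. For $k\ge N$, say, label the two closed intervals into which $x_k$ divides $I$ as $I_k$ and $I'_k$, so that $f(I_{k+1})=I_k$ and $f(I'_{k+1})=I'_k$.

(a) The inverse limits of $(I_k)$ and $(I_k')$ are non-degenerate continua which cover $\hI$ and meet only at $\bx$. So $\bx$ is a cut point.

(b) For every $j$, one of $I_{N+j}$ and $I'_{N+j}$ contains $[0,\frac12]$ or $[\frac12,1]$. Hence one of $f^j([0,\frac12])$ and $f^j([\frac12,1])$ misses one of $(0,x_N)$ and $(x_N,1)$. So $f$ is not mixing.

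(c) Since $f(1)=0$, for $k\ge N$ we have $f([x_{k+1},1])=[0,x_k]$ and $f([0,x_{k+1}])=[x_k,1]$. Thus $x_{k+1}>c$ and $x_k\le f(0)$, whence $x_{k+1}\ge\alpha$. This gives $\alpha\le x_{N+1}\le f(0)$.

Finally, if $\alpha\le f(0)$ then the fixed point $p\in(c,1)$ lies in $[\alpha,f(0)]$, and $f$ exchanges $[0,p]$ and $[p,1]$. Then $f^2$ has at most two laps on each of these intervals, so $\htop(f)\le\frac12\log2$.
\end{proof}

\subsection{Results from the topology of the sphere}

\begin{thm}[Youngs \cite{Yo}, Brown \cite{Br}]\label{thm:YB}
A monotone surjection between $2$-spheres is a uniform limit of homeomorphisms. If a self-map of a compact metric space $X$ is a uniform limit of homeomorphisms, then its inverse limit is homeomorphic to $X$.
\end{thm}

\begin{thm}[Moore \cite{Mo}]\label{thm:moore}
If the classes of a closed equivalence relation on $S^2$ are connected, with non-empty connected complements, then the quotient is homeomorphic to $S^2$.
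\end{thm}

\begin{thm}[Dyer--Hamstrom \cite{DH,HD}]\label{thm:DH}
Let $\Sigma_*\to[0,1]^r$ be a continuous map from a compact metric space, whose fibers $\Sigma_p$ are $2$-spheres. Suppose that it is \emph{completely regular}: given $p_0$ and $\epsilon>0$, for all $p$ near $p_0$ there is a homeomorphism $\Sigma_{p_0}\to\Sigma_p$ moving no point by more than $\epsilon$. Then it is a locally trivial bundle, and hence a trivial one.
\end{thm}

The following classical facts can be found in \cite{Po}. The \emph{cluster set} of a map at a point, or along a path, is its set of limit values there.

\begin{thm}\label{thm:riemann}
Let $U$ be a simply connected domain in the Riemann sphere with non-degenerate complement, and let $\Phi\colon U\to\DD$ be a conformal isomorphism.
\begin{enumerate}[(a)]
\item $\Phi$ takes paths in $U$ which end at points of $\partial U$ to paths which end at points of $\partial\DD$. Different endpoints give different endpoints.
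\item $\Phi$ takes paths of small diameter to paths of uniformly small diameter.
\item The prime ends of $U$ correspond to the points $w\in\partial\DD$. The impression is the cluster set of $\Phi^{-1}$ at $w$. The principal set is the cluster set along the radius, and lies in the cluster set along any path ending at $w$.
\end{enumerate}
\end{thm}

A non-trivial prime end is of the \emph{second kind} if its principal set is a point, and of the \emph{third kind} if its principal set equals its impression.

\section{The unwrapping}\label{sec:unwrap}

From now on we fix $\sigma\in\{+,-\}$. In this section $f$ need not be unsplit.

\subsection{The outside map}
Let $S$ be the circle made from two copies of $I$, its \emph{sides}, glued at their endpoints. The points above $x\in I$ are written $x_+$ and $x_-$, and $\tau\colon S\to I$ is the projection. Put
\[
M(x)=\max_{[0,x]}f,\quad M'(x)=\max_{[x,1]}f,\quad
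m(x)=\min_{[0,x]}f,\quad m'(x)=\min_{[x,1]}f.
\]
As $f$ is surjective, $\max(M,M')=1$ and $\min(m,m')=0$.

\begin{defn}[The outside map $B$, the depth $\delta$, pools]
Define $B\colon S\to S$ by
\begin{equation}\label{eq:B}
B(x_+)=\begin{cases}M(x)_\sigma&\text{if }M'(x)=1,\\ M'(x)_{-\sigma}&\text{if }M(x)=1,\end{cases}
\qquad
B(x_-)=\begin{cases}m(x)_\sigma&\text{if }m'(x)=0,\\ m'(x)_{-\sigma}&\text{if }m(x)=0.\end{cases}
\end{equation}
Let $\beta=\tau\circ B$ and $\delta=|\beta-f\circ\tau|$. A point $y\in S$ is \emph{dry} if $\delta(y)=0$ and \emph{wet} otherwise. The closed set of dry points is denoted $Z$, and the components of $S\setminus Z$ are called \emph{pools}.
\end{defn}

Note that
\[
\beta(x_+)=\min(M(x),M'(x))\ge f(x),\qquad \beta(x_-)=\max(m(x),m'(x))\le f(x).
\]
If water is poured onto the graph of $f$ and allowed to run off at the ends, then $\beta(x_+)$ is the level above $x$ and $\delta(x_+)$ is the depth. The other side of $S$ describes the same picture upside down.

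\begin{lem}\label{lem:B}\mbox{}
\begin{enumerate}[(a)]
\item $B$ is a monotone surjection of degree $\sigma$. Both $B(y)$ and $\delta(y)$ are continuous in $(f,y)$.
\item Each pool lies in one side of $S$, and $B$ is constant on its closure.
\item Each $B^{-1}(y)$ is an arc or a point, whose endpoints are dry. In particular $B(Z)=S$.
\end{enumerate}
\end{lem}

\begin{proof}
The formulas \eqref{eq:B} agree where they overlap, and give $B(0)=f(0)_\sigma$ and $B(1)=f(1)_{-\sigma}$ on both sides. They are continuous in $(f,x)$. Let $y$ run from $0$ to $1$ along the side $+$, and back along the side $-$. Then $B(y)$ moves, without reversing, from $f(0)_\sigma$ up to $1$, down the side $-\sigma$ to $0$, and up to $f(0)_\sigma$. This proves (a).

The points $0$ and $1$ are dry. If $x_+$ is wet then $f(x)<M(x)$ and $f(x)<M'(x)$, so $M$ and $M'$ are constant near $x$. The other side is similar. This proves (b). Part (c) follows, since $B$ is not locally constant at an endpoint of a fiber.
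\end{proof}

By Theorem~\ref{thm:YB}, the inverse limit $\hS$ of $B$ is a circle, on which $\hB$ acts as a homeomorphism of degree $\sigma$. By Lemma~\ref{lem:B}(c), every $y\in S$ is the $k$th entry of a thread whose entries of index greater than $k$ are dry.

\begin{lem}\label{lem:count}
Let $f$ be piecewise monotone with $d$ turning points.
\begin{enumerate}[(a)]
\item $\delta$ has exactly $d$ wet local maxima, and every pool contains one.
\item For each $y\in S$, the cardinality of $Z\cap B^{-1}(y)$ is one more than the number of pools mapped to $y$.
\item Let $\Gamma_0\subset S$ be finite, and suppose that the sets defined by $\Gamma_{j+1}=Z\cap B^{-1}(\Gamma_j)$, together with $\Gamma_0$, are pairwise disjoint. Then the number of threads with $y_0\in\Gamma_0$ and $y_k\in Z$ for all $k>0$ equals $|\Gamma_0|$ plus the number of pools mapped into $\bigcup_j\Gamma_j$.
\end{enumerate}
\end{lem}

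\begin{proof}
Since $\beta$ is constant on pools, the wet local maxima of $\delta$ are the points $x_+$ with $x$ an interior local minimum of $f$, and the points $x_-$ with $x$ an interior local maximum. This gives (a). The set $Z\cap B^{-1}(y)$ projects into $f^{-1}(\tau(y))$, so it is finite. It contains the endpoints of $B^{-1}(y)$, and its gaps in $B^{-1}(y)$ are the pools mapped to $y$. This gives (b). By (b), each map $\Gamma_{j+1}\to\Gamma_j$ is onto, and $|\Gamma_{j+1}|-|\Gamma_j|$ is the number of pools mapped into $\Gamma_j$. There are finitely many pools, and (c) follows.
\end{proof}

\subsection{Combs}
\begin{defn}[Levels, combs, tips]
The \emph{level} of $(y,u)\in S\times[0,1]$ is $\ell(y,u)=\min(\delta(y),u)$. Points $(y,u)$ and $(y',u')$ are equivalent if they have the same level $t$, and $y$ and $y'$ lie in a connected set on which $B$ is constant and $\delta\ge t$. The equivalence classes are called \emph{combs}.
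\end{defn}

Explicitly, a comb of level $t$ has the form
\[
C=(J\times\{t\})\ \cup\ (\Gamma\times[t,1]),\qquad \Gamma=\{y\in J:\delta(y)=t\}.
\]
Here the \emph{base} $J$ is a fiber of $B$ if $t=0$, and is a component of $\{\delta\ge t\}$ if $t>0$. In both cases $J$ is an arc or a point, whose endpoints belong to the set $\Gamma=\Gamma(C)$ of \emph{tips}. Each $y\in S$ is a tip of exactly one comb, namely the one containing $(y,1)$.

\begin{lem}\label{lem:combs}
Suppose that $f_j\to f$ uniformly, and that $a_j$ and $a'_j$ lie in a common comb for $f_j$. If $a_j\to a$ and $a_j'\to a'$, then $a$ and $a'$ lie in a common comb for $f$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:B}(a), the levels converge to the common level $t$ of $a$ and $a'$. A Hausdorff limit of a subsequence of the bases is a connected set, containing the first coordinates of $a$ and $a'$, on which $B$ is constant and $\delta\ge t$.
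\end{proof}

\subsection{The embedding in the sphere}
Let $T$ be the sphere obtained from $S\times[0,2]$ by collapsing $S\times\{0\}$ to a point $\partial$, and identifying each $(y,2)$ with $\tau(y)\in I$. Thus $I\subset T$.

\begin{defn}[The maps $\phi$ and $H$]
Define $\phi\colon S\times[0,1]\to I$ by $\phi(x_\pm,u)=\beta(x_\pm)\mp\ell(x_\pm,u)$, and $H\colon T\to T$ by
\[
H(y,s)=\begin{cases}(B(y),2s)&\text{if }s\le1,\\ \phi(y,s-1)&\text{if }s\ge1.\end{cases}
\]
\end{defn}

The map $\phi$ is constant on combs, and satisfies $\phi(y,0)=\beta(y)$ and $\phi(y,1)=f(\tau(y))$. Hence $H$ is well defined, $H|_I=f$, and $H(z)$ is continuous in $(f,z)$.

\begin{lem}\label{lem:H}
$H$ is a monotone surjection of degree $\sigma$.
\end{lem}

\begin{proof}
Over $T\setminus I$ the map $H$ is the cone on $B$. So it is surjective, has degree $\sigma$, and has connected fibers over $T\setminus I$.

Let $v\in I$. Identifying $(y,u)$ with $(y,1+u)\in T$, the fiber $H^{-1}(v)$ is a union of combs, each of which is connected and meets $f^{-1}(v)$. If it were the disjoint union of two non-empty closed sets, then both would meet $f^{-1}(v)$. Choose points $x<x'$ of $f^{-1}(v)$, one from each set, as close together as possible. Then $f\ne v$ on $(x,x')$.

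Suppose that $f<v$ there. Then $M$ and $M'$ are constant on $[x,x']$. So on the arc of the side $+$ above $[x,x']$, the map $B$ is constant and $\delta\ge\delta(x_+)=\delta(x'_+)$. Hence $(x_+,1)$ and $(x'_+,1)$ lie in one comb, which is a contradiction. If $f>v$ on $(x,x')$, use the side $-$ instead.
\end{proof}

By Theorem~\ref{thm:YB}, the inverse limit $\hT$ of $H$ is a sphere. It contains $\hI$, and the homeomorphism $\hH$ restricts there to $\hf$. Since $\pi_0\colon\hT\to T$ is monotone, it has degree $\pm1$, and so $\hH$ has degree $\sigma$. Every $H$-orbit except that of $\partial$ falls into $I$, so $\hI$ attracts every point of $\hT$ except the constant thread $\partial$. This is an embedding of Barge--Martin type. We write $U=\hT\setminus\hI$.

\section{The prime ends}\label{sec:prime}

In this section and the next, $f$ is unsplit.

\subsection{Coordinates on the complement}
Let $D$ be the closed disk $\hS\times[0,\infty]/(\hS\times\{0\})$, and let $G\colon D\to D$ be the homeomorphism $G(\by,s)=(\hB(\by),2s)$.

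\begin{defn}[The sets $D_n$ and the map $\Psi$]
For $\eta=(\by,s)\in D$ and $k\in\Z$, put
\[
u_k(\eta)=\min\{1,\max\{0,2^{-k}s-1\}\},\qquad t_k(\eta)=\ell(y_k,u_k(\eta)).
\]
Let $D_n$ be the compact set on which $t_k=0$ for all $k>n$. Let $D_*=\bigcap_nD_n$ and $D^\dagger=\bigcup_nD_n$. For $\eta\in D_n$, let $\Psi(\eta)$ be the thread in $\hT$ with
\begin{equation}\label{eq:Psi}
\Psi(\by,s)_k=\bigl(y_k,\min\{2^{-k}s,2\}\bigr)\qquad\text{for all }k\ge n.
\end{equation}
\end{defn}

The sets $D_n$ increase with $n$, and $G(D_n)=D_{n+1}$. The set $D^\dagger$ consists of the interior of $D$ together with the points $(\by,\infty)$ for which $y_k$ is dry for all large $k$. We call such threads $\by$ \emph{landing}, and write $\omega(\by)=\Psi(\by,\infty)$. Thus $\omega(\by)\in\hI$, with $\omega(\by)_k=\tau(y_k)$ for all large $k$. Landing threads are dense in $\hS$, since any given entry can be prescribed.

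The next lemma is the only place where Definition~\ref{def:unsplit} is used directly.

\begin{lem}\label{lem:Psi}
$\Psi\colon D^\dagger\to\hT$ is well defined and injective, is continuous on each $D_n$, and satisfies $\Psi\circ G=\hH\circ\Psi$. It maps the interior of $D$ homeomorphically onto $U$.
\end{lem}

\begin{proof}
Let $\eta=(\by,s)\in D_n$ and $k\ge n$. We check that $H$ takes the $(k+1)$st entry in \eqref{eq:Psi} to the $k$th. This is clear if $2^{-k-1}s\le1$. Otherwise the $(k+1)$st entry is $(y_{k+1},1+u_{k+1})$. Since $t_{k+1}=0$, its image is $\beta(y_{k+1})=\tau(y_k)=(y_k,2)$, as required. A thread is determined by its entries of large index, so $\Psi(\eta)$ does not depend on $n$. Continuity on $D_n$ and equivariance are immediate from \eqref{eq:Psi}.

If $\bz\in U$ then $z_k\notin I$ for all large $k$. Unless $\bz=\partial$, for these $k$ we have $z_k=(y_k,s_k)$ with $B(y_{k+1})=y_k$ and $s_{k+1}=s_k/2$. So $\bz=\Psi(\by,s)$ for exactly one pair $(\by,s)$, which has $s<\infty$. As $\hS\times[0,2^n]\subset D_n$, the map $\Psi$ is a continuous bijection from the interior of $D$ onto $U$. It is a homeomorphism by invariance of domain.

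It remains to show that $\omega$ is injective. Suppose that $\omega(\by)=\omega(\by')=\bx$ with $\by\ne\by'$. For all large $k$, the points $y_k$ and $y'_k$ are distinct and lie above $x_k$. So $0<x_k<1$, and they are the points $(x_k)_\pm$. Write $x=x_{k+1}$. If $B(x_+)=(x_k)_\sigma$ and $B(x_-)=(x_k)_{-\sigma}$, then \eqref{eq:B} gives
\[
m(x)=0,\qquad M(x)=x_k=m'(x),\qquad M'(x)=1.
\]
That is, $f([0,x])=[0,x_k]$ and $f([x,1])=[x_k,1]$. In the other case the two images are exchanged. So $\bx$ is splitting, a contradiction.
\end{proof}

We record one consequence of \eqref{eq:Psi}:
\begin{equation}\label{eq:stable}
\Psi(\eta)_{n-1}=\phi(y_n,u_n(\eta))\qquad\text{if }\eta=(\by,s)\in D_n\text{ and }s\ge2^n.
\end{equation}

\subsection{The circle of prime ends}
Let $J\subset S$ be a non-degenerate closed arc, let $k\in\Z$, and let $s_0\in[2^k,2^{k+1}]$. Choose threads $\by^1,\by^2$ whose $k$th entries are the endpoints of $J$, and whose entries of larger index are dry. Let $\hJ$ be the subarc of $\pi_k^{-1}(J)$ which joins them. Then
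\[
\xi(J,k,s_0)=(\hJ\times\{s_0\})\ \cup\ (\{\by^1,\by^2\}\times[s_0,\infty])
\]
is a crosscut of $D$ contained in $D_k$. If $y_k$ is interior to $J$, then $\by$ is interior to $\hJ$, so this crosscut separates a neighborhood of $(\by,\infty)$ from the center of $D$.

Identify $\hT$ with the Riemann sphere, and let $\Phi\colon U\to\DD$ be a conformal isomorphism with $\Phi(\partial)=0$.

\begin{thm}\label{thm:circle}
$\theta=\Phi\circ\Psi$ extends from the interior of $D$ to a homeomorphism $D\to\overline\DD$. Thus the circle of prime ends of $U$ is identified with $\hS$, and $\hH$ acts on it as $\hB$.
\end{thm}

\begin{proof}
Let $\by\in\hS$. Take $k$ large, and then take a short arc $J$ with $y_k$ in its interior. The $k$th entries of the points of $\Psi(\xi(J,k,2^{k+1}))$ lie in $\tau(J)$. So by (P) this crosscut of $U$ can be made arbitrarily small. By Theorem~\ref{thm:riemann} it corresponds to a small crosscut of $\DD$, which cuts off a small region from $0$. Hence the oscillation of $\theta$ at $(\by,\infty)$ is zero. So $\theta$ extends to a continuous surjection $D\to\overline\DD$, taking boundary to boundary.

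Suppose that two boundary points have the same image $w$. The images of the two radii to these points form a Jordan curve meeting $\partial\DD$ only at $w$. Its inside is the image of one of the two sectors between the radii, and so $\theta$ is constant on the boundary arc of that sector. This arc contains two landing threads. By Lemma~\ref{lem:Psi}, the $\Psi$-images of their radii end at different points of $\hI$. This contradicts Theorem~\ref{thm:riemann}(a). The last statement follows from $\Psi\circ G=\hH\circ\Psi$.
\end{proof}

\subsection{The mixing piecewise monotone case}
\begin{thm}\label{thm:kinds}
Let $f$ be mixing and piecewise monotone with $d$ turning points, and let $\Omega\subset\hS$ be the set of non-trivial prime ends.
\begin{enumerate}[(a)]
\item $\Omega$ is a Cantor set if $\sigma=+$ and $B$ has irrational rotation number. Otherwise it is the union of between $1$ and $d$ periodic orbits.
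\item Every $\by\in\Omega$ has impression $\hI$. It is of the second kind if it is landing. Otherwise it is periodic and of the third kind.
\end{enumerate}
\end{thm}

\begin{proof}
If $A\subset I$ is a non-degenerate interval, then $f^j(A)\to I$ in the Hausdorff metric. Together with (P), this gives:
\begin{enumerate}
\item[($*$)] If $Y_k\subset\hT$ and $\pi_k(Y_k)\supset A$ for a sequence of indices $k\to\infty$, then every point of $\hI$ is a limit of points of the $Y_k$.
\end{enumerate}

There are between $1$ and $d$ pools, by Lemma~\ref{lem:count}. For a pool $P$, put $\hP_k=\pi_k^{-1}(P)=\hB^k(\hP_0)$. Since $\pi_{k-1}$ is constant on $\hP_k$, we have $\diam\hP_k\to0$ as $k\to\infty$. So all points of $\hP_0$ have the same $\omega$-limit set under $\hB$. Let $\Omega'$ be the union of these sets over all pools.

If $B$, and hence $\hB$, has irrational rotation number, then $\Omega'$ is the unique minimal set. It is a Cantor set, because the shrinking of the arcs $\hP_k$ prevents $\hB$ from being conjugate to a rotation. In all other cases each $\omega$-limit set is a periodic orbit. So for (a) it suffices to show that $\Omega=\Omega'$.

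If $\by\notin\Omega'$, then $N\times[0,\infty]\subset D_n$ for some $n$ and some neighborhood $N$ of $\by$. Since $\Psi$ is continuous on $D_n$, the impression is a point. If $\by\in\Omega'$, then there is a pool $P$ such that each neighborhood of $\by$ contains $\hP_k$ for arbitrarily large $k$. The points $\omega(\by')$, for landing threads $\by'\in\hP_k$, have $k$th entries covering $\tau(P)$. By ($*$), the impression is $\hI$. So $\Omega=\Omega'$.

If $\by$ is landing, then its principal set is $\{\omega(\by)\}$. If not, then $y_k$ lies in one pool $P$ for infinitely many $k>0$. The point $B(P)$ then occurs in $\by$ at arbitrarily large indices, so $\by$ is periodic. Thus $y_k$ equals a fixed wet point $v$ for infinitely many $k>0$.

For such $k$ and for $0<t<\delta(v)$, let $J$ be the component of $\{\delta\ge t\}$ containing $v$. By \eqref{eq:stable}, the entry $\Psi_{k-1}$ has the constant value $\beta(v)\mp t$ on $\xi(J,k,2^k(1+t))$, the sign depending only on the side containing $v$. Any path from the center of $D$ to $(\by,\infty)$ meets all of these crosscuts, at points with $s\ge2^k$. By ($*$), the cluster set of $\Psi$ along the path is $\hI$. Hence the principal set is $\hI$.
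\end{proof}

\section{The semi-conjugacy}\label{sec:semi}

\subsection{The decomposition}
\begin{defn}[Pieces and classes]
For $n\in\Z$ and a comb $C$ of positive level, let
\[
X(n,C)=\{\eta=(\by,s)\in D_n\,:\,(y_n,u_n(\eta))\in C\}.
\]
These sets and $D_*$ are the \emph{pieces}. The \emph{classes} in $\hT$ are the images of the pieces under $\Psi$, and the single points of $\hT\setminus\Psi(D^\dagger)$.
\end{defn}

A point $\eta\in D^\dagger\setminus D_*$ has an \emph{index}, the largest $n$ with $t_n(\eta)>0$. It lies in $X(n,C)$ for this $n$, where $C$ is the comb containing $(y_n,u_n(\eta))$, and in no other piece. We give the points of $D_*$ index $-\infty$.

Thus the pieces partition $D^\dagger$ and, by Lemma~\ref{lem:Psi}, the classes partition $\hT$. We have $G(D_*)=D_*$ and $G(X(n,C))=X(n+1,C)$, so $\hH$ permutes the classes. By \eqref{eq:stable},
\begin{equation}\label{eq:const}
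\pi_{n-1}\text{ is constant on }\Psi(X(n,C)).
\end{equation}

\begin{lem}\label{lem:classes}
Each class is compact and contractible, and meets $\hI$.
\end{lem}

\begin{proof}
This is clear for single points outside $\Psi(D^\dagger)$, which lie in $\hI$. Each piece is a compact subset of some $D_n$, and so is mapped homeomorphically by $\Psi$. It therefore suffices to show that each piece is contractible and contains a point with $s=\infty$.

Decreasing $s$ does not increase any $t_k$. So the maps $(\by,s)\mapsto(\by,\min(s,r))$, as $r$ decreases from $\infty$ to $0$, contract $D_*$ within itself to the center of $D$.

Let $C$ have base $J$ and level $t>0$, and put $s_0=2^n(1+t)$. Every point of $X(n,C)$ has $s\ge s_0$. Since $u_k=0$ for $k>n$ when $s=s_0$, the piece contains $\pi_n^{-1}(J)\times\{s_0\}$, which is an arc or a point. The same maps, as $r$ decreases from $\infty$ to $s_0$, deform $X(n,C)$ within itself onto this set.

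A thread with $y_n\in\Gamma(C)$ and with $y_k$ dry for all $k>n$ gives a point $(\by,\infty)$ of $X(n,C)$. By Lemma~\ref{lem:B}(c) and compactness there is also a thread with all entries dry, and this gives a point $(\by,\infty)$ of $D_*$.
\end{proof}

We prove that the relation is closed in a form which allows $f$ to vary. For any $f$, the sphere $\hT$ is a subset of the fixed compact space $T^\Z$.

\begin{lem}\label{lem:closed}
Let $f_j\to f$ uniformly, all of these maps being unsplit. Suppose that $\bz^j$ and $\bw^j$ lie in a common class for $f_j$, and that $\bz^j\to\bz$ and $\bw^j\to\bw$. Then $\bz$ and $\bw$ lie in a common class for $f$.
\end{lem}

\begin{proof}
The limits are threads of $H$, by continuity. We may assume that $\bz^j\ne\bw^j$. Then $\bz^j$ and $\bw^j$ are the images of points $\eta^j$ and $\zeta^j$ of a single piece for $f_j$, with index $n_j$. Pass to a subsequence along which $\eta^j\to\eta$ and $\zeta^j\to\zeta$ in $S^\Z\times[0,\infty]$, and $n_j\to n\in\Z\cup\{\pm\infty\}$.

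If $n=+\infty$, then $\bz=\bw$ by \eqref{eq:const}. Otherwise the $n_j$ are bounded above by some integer $N$. Each $t_k$ is continuous in $(f,\by,s)$, so $\eta,\zeta\in D_N$. Taking limits in \eqref{eq:Psi} gives $\bz=\Psi(\eta)$ and $\bw=\Psi(\zeta)$. If $n=-\infty$, the same argument shows that $\eta,\zeta\in D_*$.

It remains to treat the case in which $n_j=n$ for all large $j$. Write $\eta=(\by,s)$ and $\zeta=(\by',s')$. Both points lie in $D_n$, and $s,s'\ge2^n$. By Lemma~\ref{lem:combs}, the points $(y_n,u_n(\eta))$ and $(y'_n,u_n(\zeta))$ lie in a common comb $C$. If $C$ has positive level, then $\eta,\zeta\in X(n,C)$.

If $C$ has level zero, then $t_k(\eta)=t_k(\zeta)=0$ for all $k\ge n$. For $k<n$ we have $y_k=y'_k$, because $B(y_n)=B(y_n')$, and $u_k(\eta)=u_k(\zeta)=1$, because $s,s'\ge2^n$. So $\eta$ and $\zeta$ have the same index and lie in the same piece.
\end{proof}

\subsection{The sphere homeomorphism}
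A compact contractible subset of the sphere has trivial \v{C}ech cohomology, so by Alexander duality its complement is non-empty and connected. By Lemmas~\ref{lem:classes} and~\ref{lem:closed} and Moore's theorem, the space $\Sigma$ of classes is therefore a sphere.

Let $q\colon\hT\to\Sigma$ be the quotient map. Let $\chi$ be the homeomorphism of $\Sigma$ induced by $\hH$, let $\infty$ be its fixed point $q(\Psi(D_*))$, and let $g=q|_{\hI}$. Since $q$ is monotone, it has degree $\pm1$, and so $\chi$ has degree $\sigma$.

\begin{thm}[Semi-conjugacy]\label{thm:main}
The map $g\colon\hI\to\Sigma$ is a continuous surjection with $g\circ\hf=\chi\circ g$. Write $E=g^{-1}(\infty)$.
\begin{enumerate}[(a)]
\item $\hf|_E$ is conjugate to the restriction of $\hB$ to a closed invariant set.
\item If $Y\ne E$ is a fiber with more than one point, then $\diam\hf^j(Y)\to0$ as $j\to\infty$, and $\hf^{-j}(Y)$ lies in any given neighborhood of $E$ for all large $j$.
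\item All but countably many fibers have at most two points.
\item If $f$ is piecewise monotone with $d$ turning points, then every fiber other than $E$ has at most $d+2$ points.
\end{enumerate}
\end{thm}

\begin{proof}
Surjectivity holds because every class meets $\hI$. Apart from single points, the fibers are $E=\omega(K)$, where
\[
K=\{\by\in\hS\,:\,y_k\in Z\text{ for all }k\},
\]
and the sets
\[
Y(n,C)=\omega\bigl(\{\by\in\hS\,:\,y_n\in\Gamma(C),\ y_k\in Z\text{ for all }k>n\}\bigr),
\]
where $C$ is a comb of positive level.

(a) The map $\omega$ is continuous, injective and equivariant on the compact set $K$.

(b) We have $\hf^j(Y(n,C))=Y(n+j,C)$, so the first claim follows from \eqref{eq:const} and (P). The compact sets $D_n\cap\{s=\infty\}$ decrease to $K\times\{\infty\}$ as $n\to-\infty$, and $\Psi$ is continuous on $D_0$. This gives the second claim.

(c) Suppose that $Y(n,C)$ has three or more points. Then either $C$ has three or more tips, or some tip is the $n$th entry of two different threads.

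In the first case some tip is interior to the base, so the level $t$ of $C$ is a local minimum value of $\delta$. A function on the circle has only countably many local minimum values, and each set $\{\delta\ge t\}$ has only countably many non-degenerate components.

In the second case the tip lies on the forward orbit of a point whose $B$-preimage is a non-degenerate arc. There are only countably many such tips, and each determines its comb. So only countably many pairs $(n,C)$ occur in either case.

(d) Let $P$ be the pool containing the base of $C$, and suppose that it contains $d_0$ local maxima of $\delta$. Between consecutive tips of $C$ there is such a maximum, so $|\Gamma(C)|\le d_0+1$. By Lemma~\ref{lem:count}(a), there are at most $1+(d-d_0)$ pools.

Apply Lemma~\ref{lem:count}(c) with $\Gamma_0=\Gamma(C)$. The sets $\Gamma_j$ are disjoint, since the orbit of a point of $\Gamma_j$ first becomes wet at time $j$. Hence
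\[
|Y(n,C)|\le(d_0+1)+(1+d-d_0)=d+2.\qedhere
\]
\end{proof}

\begin{remark}
For this construction, the bound $d+2$ is attained for every odd $d$. Take $\sigma=-$. Let $f$ have successive turning values $1,0,1,\dots,0,1$, with $f(1)=0$, and with $a=f(0)$ strictly between $0$ and the first turning point. This map is unsplit, by Lemma~\ref{lem:unsplit}(c) if $d=1$, and because it has two full laps if $d\ge3$. The point $a_-$ is one of the two tips of a comb of positive level. There are $d$ pools, each mapped to $a_-$, $0$ or $1$, and $B(1)=0$, $B(0)=a_-$. Lemma~\ref{lem:count}(c) gives a fiber with $d+2$ points.
\end{remark}

\subsection{The exceptional fiber}
\begin{thm}\label{thm:exceptional}
Let $\sigma=-$.
\begin{enumerate}[(a)]
\item Let $f$ be core unimodal, with $0<f(0)<\alpha$ and with no orbit of period two contained in $[c,1]$. Then $E$ is a single point.
\item Let $f$ be mixing and piecewise monotone with $d$ turning points. Then $E$ is countable. If no critical value is fixed by $f^2$, then $|E|\le2d$.
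\end{enumerate}
\end{thm}

\begin{proof}
(a) Write $a=f(0)$. We have $B(x_-)=m(x)_-$ for all $x\in I$, where $m(x)\le a<\alpha$, and $m=a$ on $[0,\alpha]$. So $B^2$ maps the whole of the closed side $-$ to $a_-$. This point is wet, because $0<a<\alpha$. Moreover $B(x_+)=f(x)_-$ when $x\le c$. It follows that every thread of $K$ has entries $(x_k)_+$ with $x_k\in(c,1)$ and $f(x_{k+1})=x_k$.

Since $f$ decreases on $[c,1]$, the sequence $(x_{2k})_{k\in\Z}$ is monotone. Its limits as $k\to\pm\infty$ are fixed by $f^2$, and have orbits in $[c,1]$. By hypothesis both are the fixed point of $f$ in $[c,1]$, so the thread is constant. As $K$ is non-empty, it is a single point.

(b) Let $Q$ be the set of fixed points of $B^2$ whose $B$-orbits are dry. Since $f\circ\tau=\tau\circ B$ on $Z$, the points of $\tau(Q)$ are fixed by $f^2$. Two fixed points on one lap of $f^2$ would bound an invariant interval on which $f^2$ is monotone, contradicting mixing. So $Q$ is finite.

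\smallskip\noindent\emph{Step 1: a point $y$ whose forward orbit is dry eventually maps into $Q$.}
As $B$ has degree $-1$, it has a fixed point. So $B^2$ is a monotone degree one map with a fixed point, and $B^{2j}(y)$ converges monotonically to some $v\in Q$. If it never reached $v$, then $x_j=f^{2j}(\tau(y))$ would eventually converge strictly monotonically to $\tau(v)$. For large $j$, the map $f^2$ would be monotone on the short interval between $x_j$ and $\tau(v)$, and would map it into itself. This contradicts mixing.

\smallskip\noindent\emph{Step 2: $K$ is countable.}
Exactly $|Q|$ threads have all their entries in $Q$. By Step~1, any other thread of $K$ has an entry in the finite set $\Gamma_0=(Z\setminus Q)\cap B^{-1}(Q)$. The associated sets $\Gamma_j$ are disjoint, since their points first enter $Q$ at time $j+1$. By Lemma~\ref{lem:count}(c), these other threads form finitely many $\hB$-orbits.

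\smallskip\noindent\emph{Step 3: the bound.}
The value of $\beta$ on a pool is a critical value of $f$. Indeed, let the pool lie above $(x,x')$ on the side $+$. If $\beta=M$ on it, then $f\le f(x)=\beta$ on $[0,x']$, so $x$ is $0$ or a turning point. If $\beta=M'$ on it, then in the same way $x'$ is $1$ or a turning point, and $f(x')=\beta$. The side $-$ is similar.

Now suppose that no critical value is fixed by $f^2$. Then no pool maps into $Q$. By Lemmas~\ref{lem:B}(c) and~\ref{lem:count}(b), each point of $Q$ has a single preimage, so $B^{-1}(Q)=Q$. Hence $\Gamma_0$ is empty and $|E|=|Q|$.

The map $B$ permutes the $|Q|$ components of $S\setminus Q$, and $B^2$ preserves each of them. For each component $A$, the set $A\cup B(A)$ contains a pool: otherwise the points of $A$ would have dry orbits which never enter $Q$, contrary to Step~1. There are at most $d$ pools, so $|Q|\le2d$.
\end{proof}

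\begin{cor}\label{cor:three}
Let $f$ be a core unimodal map satisfying the standing assumptions of \cite{BCH}, with $f(0)\ne0$. Then $\hf$ is semi-conjugate to an orientation-reversing sphere homeomorphism by a map all of whose fibers have at most three points.
\end{cor}

\begin{proof}
Those assumptions include that $\htop(f)>\frac12\log2$, and that at most two fixed points of $f^2$ share an itinerary. The first gives $f(0)<\alpha$ by Lemma~\ref{lem:unsplit}. The second rules out an orbit of period two in $[c,1]$, whose points would share the itinerary of the fixed point. Now apply Theorems~\ref{thm:main}(d) and~\ref{thm:exceptional}(a).
\end{proof}

\subsection{Families}
\begin{thm}\label{thm:family}
Let $\{f_p\}_{p\in[0,1]^r}$ be a continuous family of unsplit maps. The spheres $\Sigma_p$ can be identified with $S^2$ in such a way that $\chi_p(z)$ is continuous in $(z,p)$, and $g_p(\bx)$ is continuous on $\{(\bx,p):\bx\in\hI_p\}$.
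\end{thm}

\begin{proof}
The set $\hT_*=\{(\bz,p):\bz\in\hT_p\}$ is compact in $T^\Z\times[0,1]^r$. By Lemma~\ref{lem:closed}, the classes in its slices define a closed equivalence relation on it. Let $q\colon\hT_*\to\Sigma_*$ be the quotient map. Then $\Sigma_*$ is compact and metrizable, and maps to the cube with fibers $\Sigma_p$. The $\chi_p$ together form a homeomorphism of $\Sigma_*$. By Theorem~\ref{thm:DH}, it suffices to check complete regularity.

Fix $p_0$ and $\epsilon>0$. Both $q$ and $(z,p)\mapsto H_p(z)$ are uniformly continuous. So, as in (P), there are $k$, $\gamma>0$, and a neighborhood of $p_0$ with the following property. If $p$ is in this neighborhood, and $\bz\in\hT_{p_0}$ and $\bw\in\hT_p$ satisfy $\dist(z_k,w_k)<2\gamma$, then
\[
\dist(q(\bz,p_0),q(\bw,p))<\epsilon.
\]
The maps $\pi_k\colon\hT_p\to T$ and $q(\cdot,p)\colon\hT_p\to\Sigma_p$ are monotone surjections between spheres. By Theorem~\ref{thm:YB}, for each $p$ there are homeomorphisms $A_p\colon\hT_p\to T$ and $Q_p\colon\hT_p\to\Sigma_p$ which approximate them to within $\gamma$ and $\epsilon$ respectively. For $p$ in the neighborhood, the homeomorphism
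\[
Q_p\circ A_p^{-1}\circ A_{p_0}\circ Q_{p_0}^{-1}\colon\Sigma_{p_0}\to\Sigma_p
\]
moves no point by more than $3\epsilon$.
\end{proof}

\subsection{Dynamics of the sphere homeomorphism}
\begin{thm}\label{thm:dynamics}\mbox{}
\begin{enumerate}[(a)]
\item $g$ induces a bijection between the $\hf$-invariant probability measures giving $E$ zero mass and the $\chi$-invariant probability measures giving $\infty$ zero mass. It is an isomorphism for each such measure.
\item $\htop(\chi)=\htop(f)$.
\item If $\sigma=-$, then $f$ and $\chi$ have the same number of periodic orbits of each period greater than two.
\item If $f$ is mixing then so is $\chi$, and $g^{-1}(g(\bx))=\{\bx\}$ for a residual set of $\bx\in\hI$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $W$ be the Borel set $\Psi(D^\dagger)\cap\hI\setminus E$, which is the union of the sets $Y(n,C)$. Every point outside $E\cup W$ is a whole fiber of $g$. By the proof of Theorem~\ref{thm:main}(b), the backward orbit of each point of $W$ approaches $E$, so no point of $W$ is recurrent for $\hf^{-1}$. By Poincar\'e recurrence, $W$ is null for every invariant probability measure. Since every $\chi$-invariant measure lifts to an $\hf$-invariant one, (a) follows.

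Measures carried by $E$ have zero entropy, by Theorem~\ref{thm:main}(a). So (b) follows from (a), the variational principle, and $\htop(\hf)=\htop(f)$.

By (a), periodic orbits of $\hf$ outside $E$ correspond to periodic orbits of $\chi$ other than $\infty$, with the same periods. If $\sigma=-$, then periodic points of $\hB$ have period one or two. This gives (c).

Finally, mixing passes to natural extensions and to factors. If $f$ is mixing, then a residual set of points of $\hI$ have dense backward orbits. These points lie outside $E\cup W$, because $E$ is a proper closed invariant set.
\end{proof}

\begin{remark}
The pseudo-arc is indecomposable, so Theorem~\ref{thm:main} applies to every $f$ whose inverse limit is the pseudo-arc. This includes the generic Lebesgue measure-preserving interval map, which is also mixing \cite{CO}. Its natural extension is therefore a pseudo-arc homeomorphism which is an almost one-to-one extension of a mixing sphere homeomorphism.
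\end{remark}

\begin{remark}\label{rmk:wedge}
Suppose that $f$ is transitive but not mixing. Then it exchanges intervals $[0,p]$ and $[p,1]$, and $f^2$ is mixing on each of them \cite{Ru}. So $\hI=\Lambda\cup\hf(\Lambda)$, where $\Lambda$ is the inverse limit of $f^2|_{[0,p]}$, and the two sets meet only in the constant thread $p$.

Let $g\colon\Lambda\to S^2$ be the semi-conjugacy for $f^2|_{[0,p]}$. The endpoint $p$ is dry and is fixed by the outside map, so $g$ sends the constant thread to $\infty$. Use $g$ on $\Lambda$, and use $g\circ\hf^{-1}$ to map $\hf(\Lambda)$ to a second sphere. This semi-conjugates $\hf$ to a homeomorphism of two spheres joined at $\infty$. Thus the natural extension of \emph{every} transitive interval map is virtually a homeomorphism of a sphere or of a wedge of two spheres.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} A. Anu\v{s}i\'c and J. \v{C}in\v{c}, \emph{Accessible points of planar embeddings of tent inverse limit spaces}, arXiv:1710.11519.

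\bibitem{BM} M. Barge and J. Martin, \emph{The construction of global attractors}, Proc. Amer. Math. Soc. \textbf{110} (1990), 523--525.

\bibitem{BCL} J. Boro\'nski, J. \v{C}in\v{c}, and X.-C. Liu, \emph{Prime ends dynamics in parametrised families of rotational attractors}, arXiv:1906.04640.

\bibitem{Bo} P. Boyland, \emph{Bifurcations of circle maps: Arnol'd tongues, bistability and rotation intervals}, Comm. Math. Phys. \textbf{106} (1986), 353--381.

\bibitem{BCH} P. Boyland, A. de Carvalho, and T. Hall, \emph{Natural extensions of unimodal maps: virtual sphere homeomorphisms and prime ends of basin boundaries}, Geom. Topol. \textbf{25} (2021), 111--228.

\bibitem{BCH2} P. Boyland, A. de Carvalho, and T. Hall, \emph{Unimodal measurable pseudo-Anosov maps}, arXiv:2306.16059.

\bibitem{Br} M. Brown, \emph{Some applications of an approximation theorem for inverse limits}, Proc. Amer. Math. Soc. \textbf{11} (1960), 478--483.

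\bibitem{Bru} H. Bruin, \emph{Planar embeddings of inverse limit spaces of unimodal maps}, Topology Appl. \textbf{96} (1999), 191--208.

\bibitem{dC} A. de Carvalho, \emph{Extensions, quotients and generalized pseudo-Anosov maps}, arXiv:math/0204119.

\bibitem{dCH} A. de Carvalho and T. Hall, \emph{Unimodal generalized pseudo-Anosov maps}, Geom. Topol. \textbf{8} (2004), 1127--1188.

\bibitem{dCP} A. de Carvalho and M. Paternain, \emph{Monotone quotients of surface diffeomorphisms}, Math. Res. Lett. \textbf{10} (2003), 603--619.

\bibitem{CO} J. \v{C}in\v{c} and P. Oprocha, \emph{Parametrized family of pseudo-arc attractors: physical measures and prime end rotations}, arXiv:2107.10347.

\bibitem{DH} E. Dyer and M.-E. Hamstrom, \emph{Completely regular mappings}, Fund. Math. \textbf{45} (1958), 103--118.

\bibitem{Fa} E. Farber, \emph{Constructing pseudo-Anosovs from expanding interval maps}, arXiv:2101.01721.

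\bibitem{HD} M.-E. Hamstrom and E. Dyer, \emph{Regular mappings and the space of homeomorphisms on a 2-manifold}, Duke Math. J. \textbf{25} (1958), 521--531.

\bibitem{LP} J.-F. Le Gall and F. Paulin, \emph{Scaling limits of bipartite planar maps are homeomorphic to the 2-sphere}, Geom. Funct. Anal. \textbf{18} (2008), 893--918.

\bibitem{MT} P. Minc and W. R. R. Transue, \emph{A transitive map on $[0,1]$ whose inverse limit is the pseudoarc}, Proc. Amer. Math. Soc. \textbf{111} (1991), 1165--1170.

\bibitem{Mo} R. L. Moore, \emph{Concerning upper semi-continuous collections of continua}, Trans. Amer. Math. Soc. \textbf{27} (1925), 416--428.

\bibitem{Po} Ch. Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.

\bibitem{Ru} S. Ruette, \emph{Chaos on the interval}, Univ. Lecture Ser. 67, Amer. Math. Soc., 2017.

\bibitem{Yo} J. W. T. Youngs, \emph{Homeomorphic approximations to monotone mappings}, Duke Math. J. \textbf{15} (1948), 87--94.

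\end{thebibliography}

\end{document}
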